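# Large-time existence for the Green–Naghdi equations over large bathymetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchêne and Israwi proved that the Green–Naghdi equations are well posed on times of order $1/\max(\epsilon,\beta)$, where $\epsilon$ and $\beta$ measure the amplitudes of the waves and of the bottom. They asked whether the time $1/\epsilon$ can be reached when $\beta$ is of order one. We prove that it can in dimension one, uniformly in the shallowness parameter $\mu\in(0,1)$. In dimension two we prove the same when $\mu\le\epsilon^\gamma$, for any $\gamma>0$ and sufficiently regular data, and we obtain the time $\epsilon^{-1/3}$ for all $\mu$. We also show that, for fixed $\mu$, uniform Sobolev bounds on these time scales fail over every non-flat smooth bottom.

## 1. Introduction

Let $d\in\{1,2\}$, $\epsilon,\mu\in(0,1)$ and $\beta\in[0,1]$. Put $h=1+\epsilon\zeta-\beta b$ and $D_t=\partial_t+\epsilon u\cdot\nabla$. The Green–Naghdi equations for $U=(\zeta,u)$ on $\mathbb R^d$ are

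$$
\begin{cases}
\partial_t\zeta+\nabla\cdot(hu)=0,\\
hD_tu+h\nabla\zeta+\mu\nabla\big(\tfrac12h^2A_1-\tfrac13h^3A_2\big)+\mu\big(hA_1-\tfrac12h^2A_2\big)\beta\nabla b=0,
\end{cases}\tag{GN}
$$

where $A_1=D_t(\beta\nabla b\cdot u)$ and $A_2=D_t(\nabla\cdot u)-\epsilon(\nabla\cdot u)^2$. This is system (1.1) of [DI], with the second equation multiplied by $h$. We use the spaces $X^n$ and $\mathcal H^n=H^n\times X^n$ with norms

$$|u|_{X^n}^2=|u|_{H^n}^2+\mu|\nabla\cdot u|_{H^n}^2,\qquad \|U\|_n^2=|\zeta|_{H^n}^2+|u|_{X^n}^2 .$$

### 1.1. Previous results

The following theorem improved the Nash–Moser result of Alvarez-Samaniego and Lannes [AL].

**Theorem A** ([DI, Theorem 1]). *Let $d=2$, $N\ge4$, $\nabla b\in H^{N+1}$ and $U_0\in\mathcal H^N$, with initial depth bounded above and away from zero. Then (GN) has a unique solution in $C([0,T];\mathcal H^N)$ with $T=c/\max(\epsilon,\beta)$. It depends continuously on $U_0$ and satisfies $\|U(t)\|_N\le C\|U_0\|_N$. The constants depend only on $N$, the norms of $\nabla b$ and $U_0$, and the depth bounds.*

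For $d=1$ and $b\in C_b^\infty$, Israwi [Is, Theorem 1] proved local existence and uniqueness in $\mathcal H^s$, $s>3/2$, with a time of order $1/\epsilon$ when $\beta=\epsilon$. Rescaling $b$ gives local existence for any $\beta$. In both dimensions there is therefore a maximal solution on an interval $[0,T^*)$. If $T^*<\infty$, then $\|U\|_N$ or $|1/h|_\infty$ is unbounded on $[0,T^*)$.

The regularity assumptions have since been lowered; see [Du] and, for $d=1$, [In]. To my knowledge, $1/\max(\epsilon,\beta)$ has remained the best time scale for (GN) in both dimensions. The same scale is obtained for a Whitham–Green–Naghdi system in [EP].

The time scale $1/\epsilon$ with large bathymetry has been treated for other systems:

- the Saint-Venant equations ($\mu=0$), by Bresch and Métivier [BM];
- water waves with surface tension, and a modified one-dimensional Boussinesq–Peregrine system, by Mésognon-Gireau [MG1, MG2];
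- a Boussinesq-like system, in [LSX];
- gravity water waves, recently, by Fradin and Melinand [FM].

For (GN) the question is stated as open in [DI, §1]. The obstruction identified there is that the linearized operator has order zero, so its powers do not control Sobolev norms.

### 1.2. New results

Fix an integer $N\ge4$ and $M\ge1$, and assume

$$|\nabla b|_{H^{N+1}}+\|U_0\|_N\le M,\qquad M^{-1}\le 1+\epsilon\zeta_0-\beta b\le M. \tag{H}$$

These are the hypotheses of Theorem A. If $d=1$ we also assume $b\in C_b^\infty$, only in order to quote [Is]. No constant depends on this extra assumption.

**Theorem 1.** *There are $c,C>0$, depending only on $N$ and $M$, with the following property. If (H) holds, $0<\epsilon\le c$, $\mu\in(0,1)$ and $\beta\in[0,1]$, then $T^*>T_0$, where*

$$
T_0=\frac c\epsilon\quad(d=1),\qquad
T_0=c\,\min\Big\{\frac1\epsilon,\ \big(\epsilon\,\beta^2\mu^{(N-3)/2}\big)^{-1/3}\Big\}\quad(d=2).
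$$

*On $[0,T_0]$ we have $1/(4M)\le h\le4M$, and*

$$|\zeta|_\infty+|u|_\infty+\sqrt\mu\,|u_x|_\infty\le C\big(1+\mu^{(2N-5)/4}\,t\big)\qquad(d=1),\tag{1.1}$$

$$\|U(t)\|_n\le C\big(1+\mu^{(N-1-n)/2}(1+\beta t)^n\big),\quad 0\le n\le N-1\qquad(d=2).\tag{1.2}$$

For $d=1$ this gives the lifespan asked for in [DI] in the whole parameter range. For $d=2$:

- $T_0\ge c/\max(\epsilon,\beta)$ always.
- $T_0=c/\epsilon$ whenever $\beta\mu^{(N-3)/4}\le\epsilon$. For $\beta=1$ this covers $\mu\le\epsilon$ with $N=7$, and $\mu\le\epsilon^\gamma$ with $N\ge3+4/\gamma$.
- $T_0\ge c\,\epsilon^{-1/3}$ for all $\mu$ and $\beta$. For $\beta=1$ the previous bound was of order one.

I do not know whether the time $1/\epsilon$ holds for $d=2$ with both $\mu$ and $\beta$ fixed. This does not limit the use of (GN) as a model: its error is of size $\mu^2t$, and the next result covers all $t\lesssim1/\epsilon$ for which that quantity is small. The operator $\mathfrak T_h$ is the one of [DI], recalled in §2.

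**Corollary 2.** *Let $d=2$ and $N\ge11$. Let $(\zeta_{\rm w},\psi_{\rm w})$ solve the water waves equations on $[0,T_{\rm w}]$, as in [DI, Theorem 2]. Assume that its depth satisfies $M^{-1}\le h_{\rm w}\le M$ and that $|b|_{H^{N+2}}+|\zeta_{\rm w}|_{H^N}+|\nabla\psi_{\rm w}|_{H^N}\le M$. Put $U_{\rm w}=(\zeta_{\rm w},\mathfrak T_{h_{\rm w}}^{-1}(h_{\rm w}\nabla\psi_{\rm w}))$. For $\epsilon\le c$ and all $\mu,\beta$, the solution of (GN) with data $U_{\rm w}(0)$ exists and satisfies*

$$\|U(t)-U_{\rm w}(t)\|_0\le C\mu^2t\qquad\text{for }0\le t\le\min\{T_{\rm w},\,c/\epsilon,\,c/\mu^2\}.$$

The uniform bound of Theorem A cannot be extended to these times.

**Theorem 3.** *Fix $d\in\{1,2\}$, $\mu$, $\beta>0$, and a bounded non-constant $b$ with $\nabla b\in H^\infty$ and $\inf(1-\beta b)>0$. There are $U_0\in C_c^\infty$ and $t_0,\theta>0$ such that the solutions $U^\epsilon$ of (GN) with data $U_0$ satisfy*

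$$\liminf_{\epsilon\to0}|\zeta^\epsilon(t)|_{H^s}\ge\tfrac12(\theta t)^s\qquad\text{for all }s>0,\ t\ge t_0 .$$

So no $H^s$ bound with $s>0$ is uniform on intervals $[0,T_\epsilon]$ with $T_\epsilon\to\infty$, however smooth the data. Also, the power $t^n$ in (1.2) is sharp.

### 1.3. Method

The linearized operator has order zero, but we show that it is elliptic of order one on its spectral subspace below $\kappa/\sqrt\mu$ (§3). A Galerkin truncation to that subspace gives a smooth approximate solution up to time $c/\epsilon$ (§4). Because the projector commutes with the linear flow, the residual carries a factor $\epsilon$ as well as a high power of $\mu$.

The remainder develops small scales. For $d=1$ we control it pointwise, as a forced oscillator along each particle path (§5). For $d=2$ we use Sobolev norms rescaled to the length $\sqrt\mu/(1+\beta T)$ (§6).

Several ingredients are borrowed. Estimating time derivatives and vorticity first is the method of [BM]. The relative energy argument goes back to Dafermos [Da] and DiPerna. The factorization in §2 expresses the columnar motion of Miles and Salmon [MS]. The one-dimensional system is treated as an ODE in Lagrangian variables in [In]. Theorem 3 uses Cook's method from scattering theory; related growth for other zeroth-order operators is studied in [CS].

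## 2. Structure of the equations

Write $\delta=\sqrt\mu$, $h_b=1-\beta b$ and $p=\delta\beta\nabla b$. Unless stated otherwise, constants depend only on $N$ and $M$. For small $\epsilon$, (H) gives $3/(4M)\le h_b\le2M$.

For an integer $k\ge2$, let $\mathcal M^k$ be the space with norm $|a|_\infty+|\nabla a|_{H^{k-1}}$. Since $d\le2$, it is an algebra that contains $H^k$, is stable under smooth functions, and acts by multiplication on $H^n$ for $|n|\le k$.

The commutator $[\partial^\alpha,a]F$ is a sum of terms $\partial^{\alpha'}((\partial_ia)\partial^{\alpha''}F)$ with $|\alpha'|+|\alpha''|=|\alpha|-1$. Hence

$$|[\partial^\alpha,a]F|_{L^2}\le C|\nabla a|_{\mathcal M^k}|F|_{H^{|\alpha|-1}},\qquad1\le|\alpha|\le k+1. \tag{2.1}$$

### 2.1. A factorized form

Write $Y=(Y',Y'')\in\mathbb R^d\times\mathbb R$ and set

$$Ku=(u,\delta\nabla\cdot u),\qquad K^*Y=Y'-\delta\nabla Y'',\qquad \Theta=(\zeta,Ku).$$

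Thus $\|U\|_n=|\Theta|_{H^n}$. Let $e_1=(1,0)$ and $e_2=(1/2,1/\sqrt{12})$, so that $|e_1|^2=1$, $e_1\cdot e_2=1/2$ and $|e_2|^2=1/3$. Define

$$m_hY=\big(Y',\,(p\cdot Y')e_1-hY''e_2\big),\qquad
S_h=h\,m_h^Tm_h=\begin{pmatrix}h(I+pp^T)&-\frac12h^2p\\-\frac12h^2p^T&\frac13h^3\end{pmatrix},$$

$$Q_h(u,\phi)=h\,m_h^T\Big(0,\ \big(\phi\cdot(u\cdot\nabla)p\big)e_1+\delta h(\nabla\cdot u)(\nabla\cdot\phi)\,e_2\Big).$$

Then $S_hY\cdot Y\ge h|Y'|^2+h^3|Y''|^2/12$, and $\mathfrak T_h=K^*S_hK$ is the operator $\mathfrak T[h,\beta b]$ of [DI].

We have $S_hD_tKu+\epsilon Q_h(u,u)=h\,m_h^T\big(D_tu,\ \delta(A_1e_1-hA_2e_2)\big)$. Applying $K^*$ shows that the left side of (GN) is

$$\mathcal F(U)=\Big(\partial_t\zeta+\nabla\cdot(hu),\ \ K^*\big[S_hD_tKu+\epsilon Q_h(u,u)\big]+h\nabla\zeta\Big).\tag{2.2}$$

If the first equation of (GN) holds, then $D_th=-\epsilon h\nabla\cdot u$. In that case, for every $\phi$,

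$$S_hD_tK\phi+\epsilon Q_h(u,\phi)=h\,m_h^TD_t(m_hK\phi).\tag{2.3}$$

**Lemma 2.1.** *Let $S$ be symmetric, with $C_0^{-1}\le S\le C_0$ and $|\nabla S|_{\mathcal M^k}\le C_0$. Let $Z\in H^n$ with $0\le n\le k+1$. Then $K^*SK\phi=K^*Z$ has a unique solution $\phi\in X^0$, and $|\phi|_{X^n}\le C(C_0,k)|Z|_{H^n}$.*

*Proof.* The case $n=0$ is the Lax–Milgram theorem. Applied to the differentiated equation, it gives

$$|K\partial^\alpha\phi|_{L^2}\le C\big(|\partial^\alpha Z|_{L^2}+|[\partial^\alpha,S]K\phi|_{L^2}\big).\tag{2.4}$$

Conclude by (2.1) and induction on $n$. Difference quotients justify each differentiation. ∎

In particular, solutions in $C(\mathcal H^N)$ belong to $C^1(\mathcal H^{N-1})$.

Given $U$, define the linear operator

$$\mathcal P(\eta,w)=\big(D_t\eta+\nabla\cdot(hw),\ K^*S_hD_tKw+h\nabla\eta\big)$$

and the energy $E(\eta,w)=\int\eta^2+S_hKw\cdot Kw$. Integration by parts gives

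$$\frac{d}{dt}E(\eta,w)=2\big\langle\mathcal P(\eta,w),(\eta,w)\big\rangle+\int\epsilon(\nabla\cdot u)\big(\eta^2+S_hKw\cdot Kw\big)+(D_tS_h)Kw\cdot Kw .\tag{2.5}$$

By Friedrichs' commutator lemma, this remains true if $(\eta,Kw)$ is only in $C(L^2)\cap C^1(H^{-1})$, provided the coefficients are Lipschitz and $\mathcal P(\eta,w)=(F,K^*Z)$ with $F,Z\in L^1_tL^2_x$.

### 2.2. Comparison with an approximate solution

Let $U$ solve (GN). Let $U^a$, with depth $h^a$, satisfy $\mathcal F(U^a)=(f,K^*g)$. Put

$$(\eta,w)=U-U^a,\qquad r=(\eta,Kw).$$

Subtracting the equations, with $D_t$ the material derivative of $U$, gives

$$D_t\eta+h\nabla\cdot w+w\cdot\nabla h^a+\epsilon\eta\nabla\cdot u^a+f=0,\tag{2.6}$$

$$K^*Y+h\nabla\eta=0,\qquad Y=S_hD_tKw+\epsilon Q_h(u,w)+\epsilon\Gamma r+g,\tag{2.7}$$

where

$$
\begin{aligned}
\Gamma r={}&\epsilon^{-1}(S_h-S_{h^a})(\partial_t+\epsilon u^a\cdot\nabla)Ku^a+S_h(w\cdot\nabla)Ku^a\\
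&+Q_h(w,u^a)+(Q_h-Q_{h^a})(u^a,u^a)+(\eta\nabla\zeta^a,0).
\end{aligned}
$$

Since $h-h^a=\epsilon\eta$, we may regard $\Gamma$ as a matrix whose entries are fixed polynomials in $\epsilon,h,h^a,p,\nabla p,\Theta^a,\nabla\Theta^a,\partial_t\Theta^a$.

The next estimate uses no bound on the exact solution other than its depth.

**Lemma 2.2.** *Suppose that on $[0,T]$ both $h$ and $h^a$ lie in $[1/M',M']$, and that $|\Theta^a|_{H^3}+|\partial_t\Theta^a|_{H^2}\le M'$. Then, with $C=C(M,M')$,*

$$|r(t)|_{L^2}\le Ce^{C\epsilon t}\Big(|r(0)|_{L^2}+\int_0^t|(f,g)|_{L^2}\Big).$$

*Proof.* Rewrite (2.6) as $\partial_t\eta+\nabla\cdot(hw)+\epsilon\nabla\cdot(\eta u^a)+f=0$ and test it with $\eta$. Test (2.7) with $w$. By (2.3) and $\partial_th+\epsilon\nabla\cdot(hu)=0$,

$$\int\big(S_hD_tKw+\epsilon Q_h(u,w)\big)\cdot Kw=\frac12\frac d{dt}\int h|m_hKw|^2 .$$

Therefore

$$\frac12\frac d{dt}E(\eta,w)=-\int\Big(\frac\epsilon2\eta^2\nabla\cdot u^a+f\eta+(\epsilon\Gamma r+g)\cdot Kw\Big).$$

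Since $|\Gamma|_\infty\le C$, Gronwall's lemma concludes the proof. ∎

Differentiating (2.6) and (2.7) gives $\mathcal P(\partial^\alpha\eta,\partial^\alpha w)=(F_\alpha,K^*Z_\alpha)$, where

$$
\begin{aligned}
F_\alpha={}&\epsilon\,\partial^\alpha w\cdot\nabla\eta-\epsilon[\partial^\alpha,u]\cdot\nabla\eta-[\partial^\alpha,h]\nabla\cdot w-[\partial^\alpha,\nabla h^a]\cdot w-\partial^\alpha(\epsilon\eta\nabla\cdot u^a+f),\\
Z_\alpha={}&-[\partial^\alpha,S_h]D_tKw-\epsilon S_h[\partial^\alpha,u]\cdot\nabla Kw-\partial^\alpha\big(\epsilon Q_h(u,w)+\epsilon\Gamma r+g\big)\\
&+\big([\partial^\alpha,\nabla h_b]\eta-\epsilon[\partial^\alpha,\zeta]\nabla\eta,\ \ \delta^{-1}[\partial^\alpha,h_b]\eta\big).
\end{aligned}\tag{2.8}
$$

The last line uses $[\partial^\alpha,h_b]\nabla\eta=\nabla([\partial^\alpha,h_b]\eta)-[\partial^\alpha,\nabla h_b]\eta$.

**Lemma 2.3.** *If $T^*<\infty$, then one of $1/h$, $\Theta$, $\nabla\Theta$, $\partial_t\Theta$ is unbounded on $[0,T^*)\times\mathbb R^d$.*

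*Proof.* Suppose all are bounded. In this proof constants may depend on these bounds and on $\epsilon,\delta$. Put $\nu=1+|\Theta|_{H^N}$. We use Moser's product estimates and his commutator estimate

$$|[\partial^\alpha,a]F|_{L^2}\le C\big(|\nabla a|_\infty|F|_{H^{|\alpha|-1}}+|\nabla a|_{H^{|\alpha|-1}}|F|_\infty\big).$$

By (2.2), $K^*S_hK\partial_tu=K^*Z$ with $|Z|_{H^{N-1}}\le C\nu$. Inequality (2.4) and induction on $|\alpha|$ give $|K\partial_tu|_{H^{N-1}}\le C\nu$. Hence $|D_tKu|_{H^{N-1}}\le C\nu$.

For fixed $\delta$, $Q_h(u,u)$ is a polynomial in $\Theta$ without constant term and with coefficients in $\mathcal M^N$. So $|Q_h(u,u)|_{H^N}\le C\nu$.

Now take $U^a=0$ in (2.8), so that $f$, $g$ and $\Gamma r$ vanish. We get $|(F_\alpha,Z_\alpha)|_{L^2}\le C\nu$ for $|\alpha|\le N$. By (2.5) and Gronwall's lemma, $\nu$ is bounded on $[0,T^*)$. This contradicts the local theory. ∎

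## 3. A frequency cutoff that commutes with the linear flow

Write $S_b=S_{h_b}$ and $\mathfrak T_b=K^*S_bK$. Give $X^0$ the equivalent Hilbert norm $\|u\|^2=\int S_bKu\cdot Ku$. In terms of $q=h_bu$,

$$\|u\|^2=\int\frac{|q|^2}{h_b}+\frac\mu3\Big(\frac{(\nabla h_b\cdot q)^2}{h_b}+(\nabla h_b\cdot q)\nabla\cdot q+h_b(\nabla\cdot q)^2\Big).\tag{3.1}$$

Define the bounded operator $G:L^2\to X^0$ by $G\zeta=\mathfrak T_b^{-1}(h_b\nabla\zeta)$. Its adjoint is $G^*u=-\nabla\cdot(h_bu)$. The linearization of (GN) at rest is

$$\partial_tU+\mathcal AU=0,\qquad\mathcal A(\zeta,u)=(-G^*u,G\zeta),$$

and $\mathcal A$ is skew-adjoint.

If $d=2$, also define $R\psi=-h_b^{-1}\nabla^\perp\psi$. This is a closed operator from $L^2$ to $X^0$ with domain $H^1$, and $G^*R=0$. For any $Y$,

$$\operatorname{curl}(h_b^{-1}K^*Y)=\operatorname{curl}(h_b^{-1}Y')-\delta\,\nabla^\perp(h_b^{-1})\cdot\nabla Y''.\tag{3.2}$$

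Consequently

$$R^*u=\operatorname{curl}(h_b^{-1}\mathfrak T_bu)=\operatorname{curl}u+\delta\,\mathcal RKu,\tag{3.3}$$

where

$$\mathcal RY=\operatorname{curl}\big((p\cdot Y'-\tfrac12h_bY'')\beta\nabla b\big)-\nabla^\perp(h_b^{-1})\cdot\nabla(S_bY)''.$$

The operator $\mathcal R$ is bounded from $H^{n+1}$ to $H^n$ for $-1\le n\le N$.

On triples $\mathbf U=(\zeta,u,\psi)\in L^2\times X^0\times L^2$, with Hilbert norm $\|\cdot\|$, consider

$$\mathcal D\mathbf U=(G^*u,\ G\zeta+R\psi,\ R^*u).$$

This operator is self-adjoint on $L^2\times D(R^*)\times H^1$. If $d=1$, omit $\psi$ and $R$ throughout. We write $\|\mathbf U\|_n=|(\zeta,Ku,\psi)|_{H^n}$ and identify $U$ with $(\zeta,u,0)$.

Since $G^*R=0$ and $R^*G=0$,

$$\mathcal D^2=\operatorname{diag}(G^*G,\ GG^*+RR^*,\ R^*R).$$

So the orthogonal projector

$$\Pi=\mathbf 1_{[0,\kappa^2/\delta^2]}(\mathcal D^2)=\operatorname{diag}(\Pi_0,\Pi_1,\Pi_2)$$

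is block diagonal. It commutes with $\mathcal D$, hence with $\mathcal A$, and $R^*\Pi_1=\Pi_2R^*$ on $D(R^*)$.

**Proposition 3.1.** *There is $\kappa=\kappa(N,M)\in(0,1)$ such that the following holds for $\delta\le\kappa$. For $0\le k\le n\le N+1$,*

$$\|\Pi\mathbf U\|_n\le C\|\mathbf U\|_n,\qquad\|(1-\Pi)\mathbf U\|_k\le C\delta^{n-k}\|\mathbf U\|_n.\tag{3.4}$$

*For $\mathbf U\in\operatorname{Ran}\Pi$ and $0\le n\le N$,*

$$\delta\|\mathbf U\|_{n+1}\le C\|\mathbf U\|_n,\tag{3.5}$$

$$\|\mathbf U\|_{n+1}\le C\big(\|\mathcal D\mathbf U\|_n+\|\mathbf U\|_0\big).\tag{3.6}$$

*Proof.* Lemma 2.1 and (3.3) give $\|\mathcal D\mathbf U\|_n\le C\|\mathbf U\|_{n+1}$ for $n\le N$. Hence, with $\langle\mathcal D\rangle=(1+\mathcal D^2)^{1/2}$,

$$\|\langle\mathcal D\rangle^n\mathbf U\|\le C\|\mathbf U\|_n,\qquad n\le N+1.\tag{3.7}$$

We claim that, conversely,

$$\|\mathbf U\|_n\le C\|\langle\mathcal D\rangle^n\mathbf U\|\qquad\text{for }\mathbf U\in\operatorname{Ran}\Pi,\ n\le N+1.\tag{3.8}$$

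These two inequalities and the spectral theorem give (3.5), (3.6), and (3.4) for $k=0$ and $k=n$. The other values of $k$ follow by interpolation.

We prove (3.8) by induction. The case $n=0$ is clear. Assume it for some $n\le N$.

We do not yet know that $\|\mathbf U\|_{n+1}$ is finite, so we regularize. For $\iota\in(0,1)$ put $|F|_{H^j_\iota}=|(1-\iota^2\Delta)^{-1/2}F|_{H^j}$, and define $\|\cdot\|_{j,\iota}$ accordingly. Uniformly in $\iota$, this norm is equivalent to

$$\inf\{|F_1|_{H^j}+\iota^{-1}|F_0|_{H^{j-1}}:F=F_0+F_1\}.$$

So $\mathcal M^{N+1}$ acts on $H^j_\iota$ for $0\le j\le N+1$, and $\mathcal R$ maps $H_\iota^{n+1}$ to $H_\iota^n$, uniformly in $\iota$.

Let $\mathbf U\in\operatorname{Ran}\Pi$ have only one nonzero component. According to which one it is, use

$$\nabla\zeta=h_b^{-1}K^*S_bK\,G\zeta,\qquad\text{or}\qquad\nabla^\perp\psi=-h_bR\psi,$$

or the pair

$$\nabla\cdot u=-h_b^{-1}(G^*u+\nabla h_b\cdot u),\qquad\operatorname{curl}u=R^*u-\delta\mathcal RKu .$$

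In the last case, $|\nabla u|_{H^n_\iota}$ is controlled by the divergence and the curl, and $\delta|\nabla\cdot u|_{H^{n+1}_\iota}$ by the formula for the divergence. In all cases

$$\|\mathbf U\|_{n+1,\iota}\le C_1\big(\|\mathbf U\|_n+\|\mathcal D\mathbf U\|_n+\delta\|\mathcal D\mathbf U\|_{n+1,\iota}+\delta\|\mathbf U\|_{n+1,\iota}\big),\tag{3.9}$$

with $C_1$ independent of $\iota$, $\delta$, $\kappa$ and $n\le N$.

Let $c_\iota$ be the best constant in $\|\mathbf U\|_{n+1,\iota}\le c_\iota\|\langle\mathcal D\rangle^{n+1}\mathbf U\|$ on $\operatorname{Ran}\Pi$. It is finite by the induction hypothesis. Both squared norms are sums over the components, so $c_\iota$ can be computed on vectors with one nonzero component.

On $\operatorname{Ran}\Pi$ the operator $\delta\mathcal D$ has norm at most $\kappa$, and $\delta\le\kappa$. Thus (3.9) gives $c_\iota\le C+2C_1\kappa\,c_\iota$. Choose $\kappa\le1/(4C_1)$. Then $c_\iota\le2C$, and letting $\iota\to0$ proves (3.8) for $n+1$. ∎

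## 4. A smooth approximate solution up to time $c/\epsilon$

**Proposition 4.1.** *There is $c_0>0$ such that, under (H) and for $\epsilon\le c_0$, there exists $U^a$ on $[0,c_0/\epsilon]$ with $\mathcal F(U^a)=(f,K^*g)$ and*

$$\|U^a\|_N+\|\partial_tU^a\|_{N-1}\le C,\qquad\frac1{2M}\le h^a\le3M,$$

$$\|U_0-U^a(0)\|_n\le C\delta^{N-n},\qquad|(f,g)|_{H^n}\le C\epsilon\,\delta^{N-1-n}\qquad(0\le n\le N-1).$$

*Proof.* If $\delta>\kappa$, take $U^a=0$. From now on assume $\delta\le\kappa$, and drop the superscript $a$.

We have $\mathcal F(U)=(\Xi_1,\mathfrak T_b\Xi_2)$ with $\Xi=\partial_tU+\mathcal AU+\epsilon\mathcal N$, where

$$\mathcal N=\big(\nabla\cdot(\zeta u),\ \mathfrak T_b^{-1}K^*Z\big),$$

$$Z=\epsilon^{-1}(S_h-S_b)K\partial_tu+S_h(u\cdot\nabla)Ku+Q_h(u,u)+(\zeta\nabla\zeta,0).$$

In $V=\operatorname{Ran}\Pi_0\times\operatorname{Ran}\Pi_1$ we solve

$$\partial_tU+\mathcal AU+\epsilon\,\Pi\mathcal N=0,\qquad U(0)=\Pi U_0.\tag{4.1}$$

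Put $\mathcal E=\sum_{k=0}^N\|\partial_t^kU\|_{N-k}$. We work on a time interval where $\mathcal E\le\Lambda$, with $\Lambda$ fixed in Step 5. We take $\epsilon$ small in terms of $\Lambda$, so that in particular $1/(2M)\le h\le3M$. Constants written $C$ do not depend on $\Lambda$; those written $C_\Lambda$ may.

**Step 1: products.** Consider a product of space-time derivatives of $\Theta$, each of order at most $N$, with total order at most $N+1$. Since $N\ge4$, at most one factor has order greater than $N-2$, and the others are in $L^\infty$. So the product is bounded in $L^2$ by $C_\Lambda$.

Call an expression *admissible* if it is a finite sum of terms $a(x)\Theta_{i_1}\cdots\Theta_{i_j}$ or $a(x)\Theta_{i_1}\cdots\Theta_{i_j}\partial\Theta_i$. Here $j\ge1$, $\partial$ is one space or time derivative, and $|a|_{\mathcal M^N}\le C$. For admissible $W$, the product bound and (3.5) give

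$$|\partial_t^kW|_{H^{N-1-k}}\le C_\Lambda\quad(k\le N-1),\qquad\delta|W|_{H^N}\le C_\Lambda.\tag{4.2}$$

Both $\nabla\cdot(\zeta u)$ and $Z$ are admissible. By Lemma 2.1,

$$\|\partial_t^k\mathcal N\|_{N-1-k}\le C_\Lambda,\qquad k\le N-1.\tag{4.3}$$

**Step 2: local solvability and the initial bound.** The time derivative enters $\mathcal N$ only through a linear term $\mathcal B(\zeta)\partial_tU$. The norm of $\mathcal B(\zeta)$ on $\mathcal H^n$, $n\le N$, is bounded in terms of $\|U\|_N$. For small $\epsilon$, a Neumann series inverts $1+\epsilon\Pi\mathcal B(\zeta)$ on all these spaces when $\|U\|_N\le2\Lambda$.

For fixed $\delta$, the norms $\|\cdot\|_n$ with $n\le N+1$ are equivalent on $V$. So (4.1) is an ODE on this ball of $V$, with a smooth, bounded, Lipschitz vector field.

Now differentiate (4.1) $k$ times in $t$ and solve for $\partial_t^{k+1}U$. Step 1 bounds $\|\partial_t^{k+1}U\|_{N-k-1}$ in terms of $\sum_{j\le k}\|\partial_t^jU\|_{N-j}$. By induction and (3.4), $\mathcal E(0)\le C$.

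**Step 3: time derivatives.** Since $\Xi=\epsilon(1-\Pi)\mathcal N$ is orthogonal to $V$, we have $\langle\partial_t^k\mathcal F(U),\partial_t^kU\rangle=0$. Since $\partial_th=\epsilon\partial_t\zeta$, for $k\le N$ we can write

$$\partial_t^k\mathcal F(U)=\mathcal P(\partial_t^kU)+\epsilon\,(F,K^*\tilde Z).$$

Here $F$ and $\tilde Z$ are sums of products as in Step 1, with bounded coefficients. The only terms that need comment come from $Q_h$. They contain $\delta(\partial_t^i\nabla\cdot u)(\partial_t^j\nabla\cdot u)$ with $i\le j$ and $i+j\le N$. Attaching $\delta$ to the second factor makes the two factors derivatives of $\Theta$ of orders $i+1\le N$ and $j\le N$.

We also have $|D_tS_h|_\infty\le\epsilon C_\Lambda$. So (2.5) gives

$$\Big|\frac d{dt}E(\partial_t^kU)\Big|\le\epsilon C_\Lambda,\qquad k\le N.\tag{4.4}$$

**Step 4: vorticity ($d=2$).** Let $\omega=R^*u\in\operatorname{Ran}\Pi_2$. Since $R^*G=0$, (4.1) gives

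$$\partial_t\omega+\epsilon\,\Pi_2\operatorname{curl}(h_b^{-1}K^*Z)=0.\tag{4.5}$$

Every term of $Z'$ that contains $p$ carries a factor $\delta$. Thus

$$Z'=\zeta\partial_tu+h(u\cdot\nabla)u+\zeta\nabla\zeta+\delta W$$

with $W$ admissible. By (3.2) and (4.2), up to terms bounded by $C_\Lambda$ in $H^{N-1}$,

$$\operatorname{curl}(h_b^{-1}K^*Z)=\frac\zeta{h_b}\partial_t\operatorname{curl}u+\frac h{h_b}u\cdot\nabla\operatorname{curl}u .$$

We may replace $\operatorname{curl}u$ by $\omega$ here. Indeed, the difference is $\delta\mathcal RKu$, and (3.5) gives $\delta|\mathcal RKu|_{H^N}+\delta|\mathcal RK\partial_tu|_{H^{N-1}}\le C\Lambda$. So (4.5) becomes

$$\Pi_2\Big[\frac h{h_b}D_t\omega+\epsilon F\Big]=0,\qquad|F|_{H^{N-1}}\le C_\Lambda.\tag{4.6}$$

By (3.1), $L=R^*R$ is the differential operator $-\nabla\cdot\mathsf a\nabla$, where $\mathsf a=h_b^{-1}(I+\frac13p^\perp\otimes p^\perp)$ is bounded in $W^{N-1,\infty}$. Let $L_n=L^{n/2}$ for even $n$, and $L_n=\mathsf a^{1/2}\nabla L^{(n-1)/2}$ for odd $n$. For $n\le N-1$, $L_n$ is a differential operator of order $n$ with coefficients bounded in $W^{1,\infty}$, and $|L_n\psi|_{L^2}=\|\mathcal D^n(0,0,\psi)\|$.

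Test (4.6) with $L^n\omega\in\operatorname{Ran}\Pi_2$, for $n=0$ and $n=N-1$. This gives

$$\int\frac h{h_b}(D_tL_n\omega)\cdot L_n\omega=-\epsilon\int\Big(L_nF+\Big[L_n,\frac\zeta{h_b}\Big]\partial_t\omega+\Big[L_n,\frac h{h_b}u\cdot\nabla\Big]\omega\Big)\cdot L_n\omega .$$

We have $|\omega|_{H^{N-1}}+|\partial_t\omega|_{H^{N-2}}\le C\Lambda$, so (2.1) bounds the right side by $\epsilon C_\Lambda$. Integrating by parts on the left,

$$\Big|\frac d{dt}\int\frac h{h_b}|L_n\omega|^2\Big|\le\epsilon C_\Lambda.\tag{4.7}$$

**Step 5: closing the estimate.** Combining (4.4), (4.7), (3.8) and $\mathcal E(0)\le C$, we get

$$\sum_{k\le N}\|\partial_t^kU\|_0+|\omega|_{H^{N-1}}\le C+C_\Lambda\sqrt{\epsilon t}.$$

For $1\le k\le N-1$ we have $\partial_t^k\omega=-\epsilon R^*\Pi_1\partial_t^{k-1}\mathcal N_2$. So $|\partial_t^k\omega|_{H^{N-1-k}}\le\epsilon C_\Lambda$ by (4.3) and (3.4). Now (3.6) and (4.1) give, for $0\le k\le N-1$,

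$$
\begin{aligned}
\|\partial_t^kU\|_{N-k}&\le C\big(\|\mathcal A\partial_t^kU\|_{N-k-1}+|\partial_t^k\omega|_{H^{N-k-1}}+\|\partial_t^kU\|_0\big)\\
&\le C\|\partial_t^{k+1}U\|_{N-k-1}+C+C_\Lambda(\epsilon+\sqrt{\epsilon t}).
\end{aligned}
$$

Downward induction on $k$ yields $\mathcal E(t)\le C_2+C_\Lambda(\epsilon+\sqrt{\epsilon t})$, where $C_2\ge\mathcal E(0)$ is independent of $\Lambda$. Take $\Lambda=2C_2$ and then $c_0$ small. By continuity, the solution of (4.1) exists on $[0,c_0/\epsilon]$ with $\mathcal E\le\Lambda$.

Finally, $f=\Xi_1$ and $g=S_bK\Xi_2$ with $\Xi=\epsilon(1-\Pi)\mathcal N$, and $U_0-U(0)=(1-\Pi)U_0$. The remaining bounds follow from (3.4) and (4.3). ∎

In the proof of Theorem 1, $U^a$ is this approximate solution and we use the notation of §2.2.

## 5. Proof of Theorem 1 for $d=1$

We work on an interval $[0,T_1]$, with $T_1<T^*$ and $T_1\le c/\epsilon$, on which

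$$\epsilon|r|_\infty\le\frac1{4M}.\tag{5.1}$$

This holds strictly at $t=0$ for small $\epsilon$. It implies $1/(4M)\le h\le4M$ and $\epsilon|u_x|_\infty\le C/\delta$. Lemma 2.2 and the inequality $|F|_\infty^2\le|F|_{L^2}|F_x|_{L^2}$ give

$$|r|_{L^2}\le C\delta^{N-1},\qquad|w|_\infty+|(f,g)|_\infty+|r(0)|_\infty\le C\delta^{N-3/2}.\tag{5.2}$$

**Step 1: the pressure is small in $L^\infty$.** Put

$$z=D_tw,\qquad P_0=\tfrac12(h+h^a)\eta,\qquad P=P_0-\delta Y''.$$

Since $h\eta_x=\partial_xP_0-\eta h^a_x$, equation (2.7) says that

$$P_x=\eta h_x^a-Y'.\tag{5.3}$$

Since $D_tKw=Kz-(0,\epsilon u_x\,\delta w_x)$, we have $Y=S_hKz+Y^\flat$, where

$$Y^\flat=-S_h(0,\epsilon u_x\,\delta w_x)+\epsilon Q_h(u,w)+\epsilon\Gamma r+g.$$

Pointwise, $|Y^\flat|\le C\delta^{-1}|r|+|g|$. Testing (2.7) with $z$ gives

$$\int S_hKz\cdot Kz=\int P_0z_x+\eta h^a_xz-Y^\flat\cdot Kz\le C\delta^{N-2}|Kz|_{L^2}.$$

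So $|Kz|_{L^2}+|Y|_{L^2}\le C\delta^{N-2}$. Hence $|P|_{L^2}\le C\delta^{N-1}$ and, by (5.3), $|P_x|_{L^2}\le C\delta^{N-2}$. Therefore

$$|P|_\infty\le C\delta^{N-3/2},\qquad|z|_\infty\le C\delta^{N-5/2}.\tag{5.4}$$

**Step 2: an oscillator along each particle path.** Put $y=\delta hw_x$, so that $m_hKw=(w,\,pw\,e_1-y\,e_2)$. By (2.3),

$$\frac{P_0-P}\delta=Y''=\frac{h^2}3D_ty-\frac{h^2}2D_t(pw)+(\epsilon\Gamma r+g)''.$$

Here $D_t(pw)=pz+\epsilon up_xw$. Combining this with (2.6), (5.2) and (5.4), we obtain

$$D_t\eta=-\frac y\delta+F_1,\qquad D_ty=\frac{3P_0}{\delta h^2}+F_2,$$

where, pointwise,

$$|F_1|+|F_2|\le C\delta^{N-5/2}+C\epsilon(|\eta|+|y|).$$

Consider the local energy $J=y^2+3\eta^2/h$. From $h=h^a+\epsilon\eta$ we get

$$D_t\Big(\frac{\eta^2}h\Big)=\frac{2P_0}{h^2}D_t\eta-\frac{\eta^2}{h^2}D_th^a .$$

The terms of size $1/\delta$ in $D_tJ$ therefore cancel exactly, and

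$$D_tJ=2yF_2+\frac{6P_0}{h^2}F_1-\frac{3\eta^2}{h^2}D_th^a .$$

By (5.2), $u$ is bounded, so $D_th^a=\epsilon(\partial_t\zeta^a+uh^a_x)=O(\epsilon)$. Thus

$$|D_tJ|\le C\epsilon J+C\delta^{N-5/2}\sqrt J .$$

Integrating along the curves $\dot x=\epsilon u(t,x)$, with $\epsilon t\le c\le1$, gives

$$|r(t)|_\infty\le C\delta^{N-5/2}(1+t).\tag{5.5}$$

In particular $\epsilon|r|_\infty\le2Cc$, which strictly improves (5.1) if $c$ is small. So (5.1), (5.5) and hence (1.1) hold for all $t<T^*$ with $t\le c/\epsilon$.

**Step 3: continuation.** Suppose $T^*\le c/\epsilon$. In this step constants may depend on $\epsilon$ and $\delta$. We know that $1/h$ is bounded and that $\Theta$ is bounded in $L^2\cap L^\infty$ on $[0,T^*)$.

Repeat Step 1 with $U^a=0$. It shows that $z=D_tu$ and the corresponding $P$ are bounded on $[0,T^*)\times\mathbb R$. The last diagonal entry of $S_h$ is $h^3/3$, so the relation $\delta Y''=P_0-P$ can be solved for $z_x$. Then (5.3) gives $P_x$. Moreover

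$$D_t\Theta=(-hu_x-u\,\partial_xh_b,\ z,\ \delta z_x-\epsilon\delta u_x^2).$$

Thus each of $z_x$, $P_x$ and $D_t\Theta$ is a polynomial in $(\Theta,z,P,1/h)$ with time-independent coefficients in $W^{1,\infty}$. In particular they are all bounded.

Differentiating the expression for $D_t\Theta$ in $x$ gives $|D_t\Theta_x|\le C(1+|\Theta_x|)$. Hence $\Theta_x$ is bounded on $[0,T^*)\times\mathbb R$, and so is $\partial_t\Theta$. This contradicts Lemma 2.3. ∎

## 6. Proof of Theorem 1 for $d=2$, and of Corollary 2

Let $1\le T\le\max(1,T_0)$. From $\epsilon\le c\le1$ and the definition of $T_0$,

$$\epsilon T\le c,\qquad\epsilon T\,\delta^{N-3}(1+\beta T)^2\le4c.\tag{6.1}$$

Set $s=N-1\ge3$ and $\ell=\delta/(1+\beta T)$, so that $\ell(\beta+1/T)=\delta/T$. Define

$$|F|_{n,\ell}^2=\sum_{|\alpha|\le n}\ell^{2|\alpha|}|\partial^\alpha F|_{L^2}^2,\qquad[a]_k=|a|_\infty+|\nabla a|_{k-1,\ell}.$$

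In dimension two, $|F|_{n,\ell}=\ell\,|F(\ell\,\cdot)|_{H^n}$ and $[a]_k=|a(\ell\,\cdot)|_{\mathcal M^k}$. By scaling, for $k\ge2$ and $0\le n\le k$, uniformly in $\ell$,

$$[a\tilde a]_k\le C[a]_k[\tilde a]_k,\qquad |aF|_{n,\ell}\le C[a]_k|F|_{n,\ell},$$

$$[a]_k\le C|a|_{\mathcal M^k},\qquad[a]_k\le C\ell^{-1}|a|_{k,\ell}.$$

Likewise (2.1) becomes

$$\ell^{|\alpha|}|[\partial^\alpha,a]F|_{L^2}\le C\ell\,[\nabla a]_{s-1}|F|_{|\alpha|-1,\ell},\qquad1\le|\alpha|\le s.\tag{6.2}$$

Put $\rho=|r|_{s,\ell}+\delta^s$. Since $\ell\le\delta$, Proposition 4.1 gives $\rho(0)\le C\delta^s$ and $|(f,g)|_{s,\ell}\le C\epsilon\delta^s$. We work on an interval $[0,T_1]\subset[0,T]\cap[0,T^*)$ on which

$$\epsilon T\ell^{-2}\rho\le\sigma.\tag{6.3}$$

The constant $\sigma\le1$ is chosen so that (6.3) implies $\epsilon|\eta|_\infty\le1/(4M)$, hence $1/(4M)\le h\le4M$. By (6.1), (6.3) holds strictly at $t=0$ if $c$ is small.

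**Step 1: coefficients.** By (6.3), $\epsilon[r]_s\le C\ell/T$ and $\epsilon[\nabla r]_{s-1}\le C/T$. Together with the bounds on $U^a$ and with $\epsilon\le1/T$, this gives

$$\epsilon\big([\Theta]_s+[\nabla\Theta]_{s-1}+[\nabla\cdot u]_s\big)\le\frac CT,\qquad[h]_s+[S_h]_s+[\Gamma]_s\le C,\tag{6.4}$$

$$[\nabla a]_{s-1}\le C\Big(\beta+\frac1T\Big)\qquad\text{for }a\in\{h,\ h_b,\ S_h,\ \nabla h^a,\ \nabla h_b\}.\tag{6.5}$$

For the divergence we used $[\nabla\cdot w]_s\le\delta^{-1}[r]_s$ and $\ell\le\delta$. It follows that

$$|\epsilon Q_h(u,w)+\epsilon\Gamma r+g|_{s,\ell}+|\epsilon\eta\nabla\cdot u^a+f|_{s,\ell}\le C\rho/T.\tag{6.6}$$

**Step 2: the time derivative.** Since $(\ell T)^{-1}\le2/\delta$, we have $|\epsilon(u\cdot\nabla)Kw|_{s-1,\ell}\le C\rho/\delta$. Also $h\nabla\eta=-K^*(\eta\nabla h,\ h\eta/\delta)$. So (2.7) has the form $K^*S_hK\partial_tw=K^*Z$ with $|Z|_{s-1,\ell}\le C\rho/\delta$. By (2.4), (6.2) and induction on $|\alpha|$, the same bound holds for $K\partial_tw$. Hence

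$$|D_tKw|_{s-1,\ell}\le C\rho/\delta.\tag{6.7}$$

**Step 3: the energy estimate.** We bound the terms of (2.8) in $L^2$, after multiplication by $\ell^{|\alpha|}$, for $|\alpha|\le s$.

- Five commutators have the form $[\partial^\alpha,a]F$, with $a$ as in (6.5) and $F\in\{\nabla\cdot w,\ \eta/\delta,\ D_tKw,\ w,\ \eta\}$. In each case $|F|_{s-1,\ell}\le C\rho/\delta$. By (6.2) they contribute at most $C\ell(\beta+1/T)\rho/\delta=C\rho/T$.
- The other commutators have $a\in\{\epsilon u,\epsilon\zeta\}$, and $F$ is a component of $\nabla r$. By (6.2) and (6.4) they contribute at most $C\ell\,T^{-1}\rho/\ell=C\rho/T$.
- The term $\epsilon\,\partial^\alpha w\cdot\nabla\eta$ and the terms in (6.6) contribute at most $C\rho/T$.

Since $D_th=-\epsilon h\nabla\cdot u$ and $D_tp=\epsilon(u\cdot\nabla)p$, we also have $\epsilon|\nabla\cdot u|_\infty+|D_tS_h|_\infty\le C/T$. So (2.5) gives

$$\frac d{dt}\Big(\delta^{2s}+\sum_{|\alpha|\le s}\ell^{2|\alpha|}E(\partial^\alpha\eta,\partial^\alpha w)\Big)\le\frac CT\rho^2 .$$

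The quantity in parentheses is comparable to $\rho^2$. Since $t\le T$, Gronwall's lemma yields

$$\rho(t)\le C\delta^{N-1}.\tag{6.8}$$

By (6.1), $\epsilon T\ell^{-2}\rho\le4Cc$. This strictly improves (6.3) if $c$ is small, so (6.8) holds on all of $[0,T]\cap[0,T^*)$.

**Step 4: conclusion.** For fixed parameters, $1/h$ is bounded and $\Theta$ is bounded in $H^3$ on this interval. By (2.2) and Lemma 2.1, $\partial_t\Theta$ is bounded in $H^2$. Lemma 2.3 now gives $T^*>T$, and in particular $T^*>T_0$.

For $t\le T_0$, take $T=\max(1,t)$ in (6.8). This gives $|r(t)|_{H^n}\le C\ell^{-n}\delta^{N-1}$ for $n\le N-1$, which implies (1.2). ∎

**Proof of Corollary 2.** We use the consistency result [La, Proposition 5.8], in the form stated in [DI, §6, proof of Theorem 2]: $U_{\rm w}$ satisfies (GN) up to residuals bounded by $C\mu^2$ in $H^{N-6}$. By Lemma 2.1 and this approximate equation, $\|U_{\rm w}\|_N+\|\partial_tU_{\rm w}\|_2\le C$.

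So Theorem 1 applies to the data $U_{\rm w}(0)$, with a larger $M$. For $N\ge11$,

$$\big(\epsilon\beta^2\mu^{(N-3)/2}\big)^{-1/3}\ge(\epsilon\mu^4)^{-1/3}\ge\min\{\epsilon^{-1},\mu^{-2}\}.$$

Thus $U$ exists on the stated interval, with the depth bounds of Theorem 1. Apply Lemma 2.2 with $U^a=U_{\rm w}$. ∎

## 7. Proof of Theorem 3

In this section constants may depend on $\mu$, $\beta$ and $b$. Put

$$\Omega=\Big(\frac3{\mu h_b}\Big)^{1/2},\qquad\xi=\nabla\Omega .$$

Then $\nabla h_b=\lambda\xi$ for a smooth function $\lambda$. Choose a real $\chi\in C_c^\infty(\{\xi\ne0\})$ with $|\chi\Omega|_{L^2}^2=2$, and set $\varphi=\chi e^{it\Omega}$.

**Step 1: a quasimode.** We show that

$$|G^*G\varphi-\Omega^2\varphi|_{L^2}=O(t^{-2})\qquad(t\to\infty).\tag{7.1}$$

We have $G^*G\varphi=-\nabla\cdot B^{-1}\nabla\varphi$, where $Bq=h_b^{-1}\mathfrak T_b(q/h_b)$ is an isomorphism from $X^0$ onto $(X^0)'$. By (3.1),

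$$Bq=\frac q{h_b}+\frac{\mu\,(\nabla h_b\cdot q)}{3h_b}\nabla h_b+\frac\mu6\big((\nabla\cdot q)\nabla h_b-\nabla(\nabla h_b\cdot q)\big)-\frac\mu3\nabla(h_b\nabla\cdot q).$$

Take $q=e^{it\Omega}(t^{-1}q_1+t^{-2}q_2)$, where $q_1,q_2\in C_c^\infty(\{\xi\ne0\})$ are defined by

$$\xi\cdot q_1=i\Omega^2\chi,\qquad\xi^\perp\cdot q_1=\frac{\mu h_b}6\,\xi^\perp\cdot\nabla(i\lambda\Omega^2\chi),\qquad q_2=i(\nabla\cdot q_1)\frac\xi{|\xi|^2}.$$

The middle condition is omitted if $d=1$. Then

$$\nabla\cdot q=-\Omega^2\varphi+O_{L^2}(t^{-2}).\tag{7.2}$$

The gradient is bounded from $L^2$ to $(X^0)'$, and $\mu h_b\Omega^2/3=1$. Hence, modulo $O(t^{-2})$ in $(X^0)'$,

$$Bq-\nabla\varphi=t^{-1}e^{it\Omega}\Big[\frac{q_1}{h_b}+\frac{\mu\lambda^2}{3h_b}(\xi\cdot q_1)\xi-\frac\mu6\nabla(\lambda\,\xi\cdot q_1)\Big].$$

By the choice of $\xi^\perp\cdot q_1$, the bracket equals $k\xi$ with $k\in C_c^\infty$. Moreover,

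$$t^{-1}e^{it\Omega}k\xi=-it^{-2}\big(\nabla(ke^{it\Omega})-e^{it\Omega}\nabla k\big)=O(t^{-2})\quad\text{in }(X^0)'.$$

So $q-B^{-1}\nabla\varphi=O(t^{-2})$ in $X^0$. Together with (7.2), this proves (7.1).

**Step 2: the linear flow.** Let $\tilde U=\operatorname{Re}(\partial_t\varphi,-G\varphi)$. By (7.1),

$$\partial_t\tilde U+\mathcal A\tilde U=\operatorname{Re}(\partial_t^2\varphi+G^*G\varphi,\,0)=O(t^{-2})\quad\text{in }\mathcal H^0 .$$

The group $e^{t\mathcal A}$ is unitary, so $e^{t\mathcal A}\tilde U(t)$ converges in $\mathcal H^0$ to some $U_\infty$. Choose $U_0\in C_c^\infty$ with $\|U_0-U_\infty\|\le1/8$, and put $U^{\rm lin}(t)=e^{-t\mathcal A}U_0$. For large $t$ we have $|\zeta^{\rm lin}-\tilde\zeta|_{L^2}\le1/4$.

Now $\tilde\zeta=-\chi\Omega\sin(t\Omega)$. Since $\nabla\Omega\neq0$ on the support of $\chi$, integration by parts gives

$$|\tilde\zeta|_{L^2}\to1,\qquad|\tilde\zeta|_{H^{-1}}\le C/t .$$

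For a small $\theta>0$ and all large $t$, it follows that $|\mathbf 1_{|D|\ge\theta t}\,\tilde\zeta|_{L^2}\ge3/4$. Therefore $|\zeta^{\rm lin}(t)|_{H^s}\ge\frac12(\theta t)^s$, where $|\cdot|_{H^s}=|\langle D\rangle^s\cdot|_{L^2}$.

**Step 3: the nonlinear flow.** Fix such a $t$. For fixed $\mu$, Lemma 2.1 shows that $\mathcal A$ is bounded on every $\mathcal H^n$. So $U^{\rm lin}$ is smooth and satisfies (GN) on $[0,t]$ up to residuals $(f,g)=O(\epsilon)$ in $L^2$.

By Theorem 1, for small $\epsilon$ the solution $U^\epsilon$ exists on $[0,t]$ with uniform depth bounds. Lemma 2.2 gives $\zeta^\epsilon(t)\to\zeta^{\rm lin}(t)$ in $L^2$ as $\epsilon\to0$. Lower semicontinuity of the $H^s$ norm concludes the proof. ∎
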